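\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{out}{Outline}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fq}{/\!\!/}

\begin{document}
\title[Stable Poincar\'e embeddings]{Stable Poincar\'e embeddings without the dualizing spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Klein's theorem that a map of finitely dominated
Poincar\'e spaces, with closed source, underlies a Poincar\'e embedding once
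its target is multiplied by a disk of large dimension. The normal fibration is
obtained from an Eilenberg--Mac\,Lane spectrum by killing homology groups, and
the complement is a pushout. No use is made of manifolds, dualizing spectra or
the Spivak fibration. The method also gives uniqueness.
\end{abstract}
\maketitle

\section{Introduction}

A submanifold $P\subset N$ cuts $N$ into two pieces, a tubular neighborhood and
its complement, which meet along the normal sphere bundle. A \emph{Poincar\'e
embedding} records the homotopy theory of this picture: a spherical fibration
$A\to P$, a decomposition $N\simeq P\cup_A C$, and Poincar\'e duality for both
pieces. For manifolds, general position supplies embeddings in large
codimension. Poincar\'e spaces need another argument. Spivak \cite{Spivak}
found one when the target is a disk, and the general result is due to Klein
\cite[thms.~A, B]{K-dual2}. Our aim is to give it a simpler proof.

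Let $f\colon P\to N$ be a map of finitely dominated Poincar\'e spaces of
dimensions $p$ and $n$, with $\partial P=\emptyset$. We allow $N$ to have a
boundary, and neither space has to be connected or orientable. Write $f_j$ for
the composite of $f$ with $N=N\times 0\subset N\times D^j$.

\begin{bigthm}[Existence]\label{A}
If $j>0$ and $n+j\ge 2p+3$, then $f_j$ admits a Poincar\'e embedding.
\end{bigthm}

\begin{bigthm}[Uniqueness]\label{B}
For each such $j$, the Poincar\'e embeddings of $f_j$ form a single
concordance class.
\end{bigthm}

Klein first proved existence for large $j$ in the homotopy finite case, by
thickening $N$ to a manifold and applying transversality \cite[\S3]{K-emb}. His
homotopy theoretic proof \cite{K-dual2} starts from three dualizing spectra,
one each for $P$, $N$ and $f$. Equivariant duality is used to desuspend them.
The norm equivalence and the results of \cite{K-dual} then show that they
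define an embedding in a Euclidean thickening of $N$, and this embedding is
twisted by an inverse of the Spivak fibration. The most recent account
\cite[\S2]{K-rel} follows the same plan.

We need none of these steps. If $A\to P$ has a section, the complement can be
taken to be $N\cup_P A$. What has to be found is then $A$, together with a map
of degree one from the boundary of the target to $N\cup_P A$. This is a stable
problem. If the fibers of $A$ are allowed to be Eilenberg--Mac\,Lane spectra,
Poincar\'e duality solves it. We turn these fibers into spheres by killing
their higher homology, one group at a time. The point is that \emph{duality
also selects a way of killing each group for which the map lifts}. Apart from
formal properties of fibered spectra, the proof uses only obstruction theory
and the theorems of Hurewicz, Whitehead, Freudenthal and Thom.

\begin{rem}
Several ingredients are old. Building an embedding from a collapse map goes back
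to Browder \cite{Browder}. The fiberwise collapse, and the form taken by the
complement, come from work of Klein and Richter; see \cite[\S1.1]{K-comp} and
\cite[\S\S7--8]{K-dual2}. Our proof of Theorem \ref{B} follows the outline of
\cite[\S7]{K-dual2}, with Lemma \ref{universal} in place of Richter duality.
Approximating a sphere by killing the cohomology of an Eilenberg--Mac\,Lane
space is Serre's method \cite{Serre}. What appears to be new is its use in
Proposition \ref{collapse} to construct the normal fibration and the collapse
together.

The bound on $j$ is just what the proof gives. Better bounds for existence are
known in the homotopy finite case \cite{K-emb,K-comp}. Those papers and
\cite{K-rel} also treat sources that do not satisfy duality, which we do not
consider.
\end{rem}

\begin{out}
Conventions are fixed in \S2. The stable problem is solved in \S3. Theorem
\ref{A} is deduced in \S4, and Theorem \ref{B} in \S5.
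\end{out}

\section{Language}

Spaces are compactly generated and have the homotopy type of CW complexes. A
map is \emph{$k$-connected} if its homotopy fibers are $(k-1)$-connected. Any
map $Z\to X$ is regarded as a pair $(X,Z)$ by way of its mapping cylinder. A
local system and its pullbacks are denoted by the same letter. If $Z\to X$ is
$2$-connected, then every local system on $Z$ comes from $X$.

\subsection*{Poincar\'e spaces}
A pair $(X,\partial X)$ of finitely dominated spaces is a \emph{Poincar\'e
pair} of dimension $d$ if it has a \emph{fundamental class}
$[X]\in H_d(X,\partial X;\cL)$, where $\cL$ is a local system of infinite
cyclic groups. This means that
\[
\cap[X]\colon H^*(X;\cB)\to H_{d-*}(X,\partial X;\cL\otimes\cB)
\]
is an isomorphism for all local systems $\cB$, and that $\partial[X]$ has the
corresponding property for $(\partial X,\emptyset)$. By the five lemma,
$\cap[X]$ is then also an isomorphism
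$H^*(X,\partial X;\cB)\to H_{d-*}(X;\cL\otimes\cB)$. The pair $(\cL,[X])$ is
unique up to isomorphism.

\subsection*{Poincar\'e embeddings}
Put $q=n-p$. Following \cite{K-dual2}, a \emph{Poincar\'e embedding} of $f$ is
a commutative diagram
\begin{equation}\label{diagram}
\begin{CD}
A @>a>> C @<\phi<< \partial N\\
@VVV @VVV\\
P @>>f> N
\end{CD}
\end{equation}
of finitely dominated spaces, with $\phi$ a map over $N$, such that
\begin{enumerate}
\item[(i)] the square is a homotopy pushout;
\item[(ii)] the homotopy fibers of $A\to P$ are equivalent to $S^{q-1}$;
\item[(iii)] the classes $z_P\in H_n(P,A;\cL)$ and
$z_C\in H_n(C,A\amalg\partial N;\cL)$ obtained from $[N]$ by excision are
fundamental classes.
\end{enumerate}
\emph{Concordance} is the equivalence relation generated by those maps of
diagrams which fix $P$, $N$ and $\partial N$ and are weak equivalences on $A$
and $C$.

\subsection*{Fibered spectra}
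A \emph{fibered spectrum} $E$ over $X$ is a homotopy coherent family of spectra
$E_x$ indexed by $x\in X$; see \cite{MS} or \cite{ABG}. All constructions are
derived, and $[E,E']$ is the group of homotopy classes. Here are the formal
properties that we use.

\smallskip
(a) Smash products, fiber sequences, Postnikov sections and homotopy limits are
formed fiber by fiber. The groups $\pi_kE_x$ form a local system $\pi_kE$. We
call $E$ \emph{$k$-connective} if $\pi_iE=0$ for $i<k$. \emph{All fibered
spectra below are bounded below}, that is, $k$-connective for some $k$.

\smallskip
(b) A local system is identified with its family of Eilenberg--Mac\,Lane
spectra. A \emph{module} is a family of $\Z$-module spectra, or equivalently of
chain complexes. We write $\otimes$ for the tensor product of modules and
$[\ ,\ ]_\Z$ for homotopy classes of module maps. Let
$\eta\colon E\to\Z\wedge E$ be the Hurewicz map. A map $g$ from $E$ to a module
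factors as $\bar g\eta$, for a module map $\bar g$ which is unique up to
homotopy. The homology groups of the fibers form local systems
$\cH_kE=\pi_k(\Z\wedge E)$.

\smallskip
(c) For a map $Z\to X$ with homotopy fibers $Z_x$, let $X\fq Z$ be the fibered
spectrum whose fiber at $x$ is the cofiber of $\Sigma^\infty (Z_x)_+\to S^0$.
Put
\[
H^k(X,Z;E)=[X\fq Z,\Sigma^kE],\qquad
H_k(X,Z;E)=\pi_k\operatorname*{hocolim}_X\,(E\wedge X\fq Z).
\]
If $B$ is a module, a class $y\in H^k(X,Z;B)$ gives a map
\[
\cL\wedge X\fq Z\to\cL\wedge\Sigma^kB\to\cL\otimes\Sigma^kB,
\]
and hence a cap product
$y\,\cap\colon H_d(X,Z;\cL)\to H_{d-k}(X;\cL\otimes B)$. For local systems
these are the usual groups and, up to sign, the usual cap product.

\smallskip
(d) If $E$ is fibered over $P$, then $f_!E$ is fibered over $N$. Its fiber at
$x$ is the homotopy colimit of $E$ over the homotopy fiber of $f$ at $x$. The
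functor $f_!$ preserves fiber sequences, connectivity and modules, and
$H_*(N;\cL\otimes f_!B)=H_*(P;\cL\otimes B)$. Since homotopy pushouts restrict
to homotopy fibers, a square as in (i) gives an equivalence
$f_!(P\fq A)\simeq N\fq C$. On homology this is excision.

\smallskip
Call a homotopy functor from fibered spectra (or modules) to abelian groups
\emph{tame} if it takes fiber sequences to exact sequences and, for some $k$,
vanishes on all $k$-connective objects. A tame functor inverts every map whose
fiber is sufficiently connective. The functor $H_i(X;-)$ is tame. So is
$H^i(X,Z;-)$ when $X$ and $Z$ are finitely dominated, since they are then
homotopy retracts of finite dimensional complexes.

\begin{lem}\label{tame}
A natural transformation of tame functors is an isomorphism if it is one on
$\Sigma^k\cB$ for all integers $k$ and all local systems $\cB$.
\end{lem}

\begin{proof}
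By induction and the five lemma, it is an isomorphism on objects with finitely
many nonzero $\pi_k$. Both functors invert the map from an object to a
sufficiently high Postnikov section.
\end{proof}

\begin{cor}\label{duality}
If $(X,\partial X)$ is a Poincar\'e pair of dimension $d$, then
$\cap[X]\colon H^0(X,\partial X;B)\to H_d(X;\cL\otimes B)$ is an isomorphism
for every module $B$.\qed
\end{cor}

\section{The stable collapse}

In this section $q=n-p$ may be any integer. Fix
$[N]\in H_n(N,\partial N;\cL)$. For a fibered spectrum $E$ over $P$, put
\[
F(E)=[N\fq\partial N,f_!E]=H^0(N,\partial N;f_!E).
\]
This functor is tame. We write $gc$ for the image of $c\in F(E)$ under a map
$g\colon E\to E'$. For modules $B$, Corollary \ref{duality} gives a natural
isomorphism
\begin{equation}\label{F}
\cap[N]\colon F(B)\xrightarrow{\ \cong\ }
H_n(N;\cL\otimes f_!B)=H_n(P;\cL\otimes B).
\end{equation}

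\begin{defn}
Let $T=\Sigma^q\cO$, where $\cO$ is a local system of infinite cyclic groups on
$P$. A class $\gamma\in F(T)$ has \emph{degree one} if
\[
\gamma\cap[N]\in H_n(P;\cL\otimes T)=H_p(P;\cL\otimes\cO)
\]
is a fundamental class of $P$. If $\xi$ is a fibered spectrum with fibers
$S^q$, then $\Z\wedge\xi$ has the form $\Sigma^q\cO$, and we say that
$c\in F(\xi)$ has \emph{degree one} if $\eta c$ does.
\end{defn}

A pair $(T,\gamma)$ of degree one exists: choose $\cO$ so that $\cL\otimes\cO$
is the orientation system of $P$, and use \eqref{F}.

\begin{lem}\label{universal}
If $\gamma\in F(T)$ has degree one, then $g\mapsto g\gamma$ is a bijection
$[T,B]_\Z\to F(B)$ for every module $B$.
\end{lem}

\begin{proof}
As $T$ is invertible under $\otimes$, we can write $B=T\otimes B'$, and
$y\mapsto 1\otimes\bar y$ identifies $H^0(P;B')$ with $[T,B]_\Z$. By
naturality, \eqref{F} takes $(1\otimes\bar y)\gamma$ to
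$y\cap(\gamma\cap[N])$. Now apply Corollary \ref{duality} to $P$.
\end{proof}

\begin{prop}\label{collapse}
There are a fibered spectrum $\xi$ over $P$ with fibers $S^q$ and a class
$c\in F(\xi)$ of degree one.
\end{prop}

\begin{proof}
Fix $(T,\gamma)$ of degree one. For $k>q$, a \emph{$k$-stage} consists of a
fibered spectrum $E$, a map $t\colon E\to T$ and a class $c\in F(E)$, such that
$tc=\gamma$ and $\bar t\colon\Z\wedge E\to T$ is an isomorphism on $\pi_i$ for
$i<k$. Thus the fibers of $E$ have the homology of $S^q$ below degree $k$. By
the Hurewicz theorem, $(T,\mathrm{id},\gamma)$ is a $(q+1)$-stage.

Suppose that $(E,t,c)$ is a $k$-stage. By Lemma \ref{universal} there is a
module map $\theta\colon T\to\Z\wedge E$ with $\theta\gamma=\eta c$. Then
$\bar t\theta\gamma=tc=\gamma$, so $\bar t\theta=\mathrm{id}$ by the same
lemma. The cofiber $K$ of $\theta$ is therefore $k$-connective, with
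$\pi_kK\cong\cH_kE$. Let $Q=\Sigma^k\pi_kK$ be its bottom Postnikov section,
and let $E'$ be the fiber of the composite
\[
u\colon E\xrightarrow{\ \eta\ }\Z\wedge E\longrightarrow K\longrightarrow Q.
\]
Since $\eta c=\theta\gamma$, we have $uc=0$. Hence $c$ lifts to a class
$c'\in F(E')$.

The Hurewicz theorem shows that $\cH_iQ=0$ for $i<k$, that
$\cH_kQ\cong\pi_kQ$, and that $\cH_{k+1}Q$ is a quotient of $\pi_{k+1}Q=0$. As
$\bar u\colon\Z\wedge E\to Q$ is an isomorphism on $\pi_k$, the map $u$ is an
isomorphism on $\cH_k$. The homology sequence of $E'\to E\to Q$ now gives
\[
\cH_iE'\cong\cH_iE\quad(i<k),\qquad \cH_kE'=0.
\]
So $E'$, with the composite $E'\to E\to T$ and the class $c'$, is a
$(k+1)$-stage.

We obtain a tower of stages $(E_k,t_k,c_k)$ in which the fiber of
$E_{k+1}\to E_k$ is $(k-1)$-connective. Let $\xi$ be its homotopy limit. The
homotopy groups of the tower stabilize in each degree, and the fiber of
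$\xi\to E_k$ is again $(k-1)$-connective. It follows that $\xi$ is bounded below
and that $\Z\wedge\xi\to T$ is an equivalence. By the Hurewicz and Whitehead
theorems, the fibers of $\xi$ are $q$-spheres. Finally, $F$ is tame, so for $k$
large $c_k$ lifts to a class $c\in F(\xi)$. Its image in $F(T)$ is $\gamma$, so
it has degree one.
\end{proof}

\begin{rem}
When $N$ is a point, $F(\xi)$ is $\pi_0$ of the Thom spectrum of $\xi$. The
existence of the Spivak fibration is thus a special case of the proposition.
\end{rem}

\section{Proof of Theorem \ref{A}}

\subsection*{A change of notation}
The projection $\partial(N\times D^j)\to N$ defines a Poincar\'e pair of
dimension $n+j$. Since $j>0$, a point of $S^{j-1}$ gives this projection a
section, which is a cofibration. An embedding of $f$ in this pair, with
complement $C$, yields an embedding of $f_j$ with complement $C\times D^j$: map
$A$ by $(a,0)$ and the boundary by $(\phi,\mathrm{pr}_{D^j})$. This operation
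preserves concordance. Every embedding of $f_j$ is concordant to one of this
form, by the graph of its map $C\to N\times D^j\to D^j$.

After renaming, it is therefore enough to prove existence and uniqueness for
$f$ itself, under the assumption
\begin{equation}\label{standing}
n\ge 2p+3,\ \text{ and $\partial N\to N$ has a section which is a cofibration.}
\end{equation}
We assume this from now on. Note that $q\ge p+3$ and $n\le 2q-3$.

\subsection*{Recognition}
A diagram \eqref{diagram} satisfying (i) and (ii) has a \emph{collapse}
\[
c\colon N\fq\partial N\xrightarrow{\ \phi\ }N\fq C\simeq f_!(P\fq A).
\]
It is an element of $F(P\fq A)$, and $P\fq A$ has fibers $S^q$. The next lemma
is a standard subtraction argument (cf.\ \cite[thm.~2.1]{Wall},
\cite[2.3]{K-emb}).

\begin{lem}\label{recognition}
Such a diagram satisfies \textup{(iii)} if and only if its collapse has degree
one.
\end{lem}

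\begin{proof}
The Hurewicz map $\eta\colon P\fq A\to\Sigma^q\cO$ is a Thom class
$\tau\in H^q(P,A;\cO)$, and $(\eta c)\cap[N]=\tau\cap z_P$ by the definition of
the cap product. For $y\in H^*(P;\cB)$ we have
\[
y\cap(\tau\cap z_P)=\pm\,\tau\cap(y\cap z_P)=\pm\,(y\cup\tau)\cap z_P .
\]
By the Thom isomorphisms, each of the two maps
\[
\cap z_P\colon H^*(P)\to H_{n-*}(P,A),\qquad
\cap z_P\colon H^*(P,A)\to H_{n-*}(P)
\]
is therefore an isomorphism for all coefficients precisely when $c$ has degree
one. This proves necessity.

Conversely, let $c$ have degree one. The map $A\to P$ and its cobase change
$C\to N$ are $(q-1)$-connected, and $q\ge3$. So all local systems on $A$ come
from $P$, and all those on $C$ come from $N$. By the five lemma,
$\partial z_P$ is a fundamental class of $A$. Hence $z_P$ is one of $(P,A)$.

Using mapping cylinders, arrange that $N=P\cup C$ and $A=P\cap C$, with
$\partial N\subset C$ disjoint from $P$. Represent $[N]$ by the sum of a chain
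in $P$ and a chain in $C$. Capping with it gives a map of long exact sequences
\[
\begin{CD}
H^k(P,A) @>>> H^k(N) @>>> H^k(C)\\
@V{\cap z_P}VV @V{\cap[N]}VV @VV{\cap z_C}V\\
H_{n-k}(P) @>>> H_{n-k}(N,\partial N) @>>> H_{n-k}(C,A\amalg\partial N),
\end{CD}
\]
with coefficients $\cB$ above and $\cL\otimes\cB$ below. By the five lemma,
$\cap z_C$ is an isomorphism. Lastly, $\partial z_C=\partial[N]-\partial z_P$
is a fundamental class of $A\amalg\partial N$.
\end{proof}

\subsection*{Desuspension}
A \emph{retractive space} over $X$ is a space $Z\to X$ with a chosen section.
Its homotopy fibers are based, so $X\fq Z\simeq\Sigma\,\Sigma^\infty_XZ$, where
$\Sigma^\infty_X$ is the fiberwise suspension spectrum. Let $[Y,Z]$ denote the
morphisms in the homotopy category of retractive spaces. If $X\to Y$ is a
cofibration and $Z\to X$ is a fibration, these are the homotopy classes of maps
over and under $X$.

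\begin{lem}\label{desuspend}
Let $Y$ and $Z$ be retractive spaces over $X$. Suppose that $(X,Y)$ is a
Poincar\'e pair of dimension $n$ and that $Z\to X$ is $(q-1)$-connected. Then
$[Y,Z]\to[X\fq Y,X\fq Z]$ is a bijection.
\end{lem}

\begin{proof}
The map in question is induced by $Z\to\Omega^\infty_X\Sigma^\infty_XZ$, which
is $(2q-3)$-connected by Freudenthal's theorem applied to the fibers. The
obstructions to lifting maps and homotopies lie in groups $H^i(Y,X;\cB)$ with
$i\ge 2q-3\ge n$. Here $\cB$ comes from $X$, because
$\Omega^\infty_X\Sigma^\infty_XZ\to X$ is $2$-connected. These groups are
isomorphic to $H^{i+1}(X,Y;\cB)$, which vanishes by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $(\xi,c)$ from Proposition \ref{collapse}. Based fibrations with fiber
$S^{q-1}$, and their stable counterparts, are classified by the source and
target of
\[
B\mathrm{Aut}_*(S^{q-1})\to B\mathrm{Aut}(\Sigma^\infty S^{q-1}),
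\]
where $\mathrm{Aut}$ denotes self homotopy equivalences. This map is
$(q-1)$-connected by Freudenthal's theorem, and $H^i(P;\cB)=0$ for $i\ge q$. So
the classifying map of $\Sigma^{-1}\xi$ lifts. In other words,
$\xi\simeq P\fq A$ for a retractive space $A$ over $P$ with fibers $S^{q-1}$.

Let $C$ be the homotopy pushout $N\cup_PA$, with its retraction to $N$
converted into a fibration. In the diagram
\[
\begin{CD}
P @>>> A @>>> P\\
@VfVV @VVV @VVfV\\
N @>>> C @>>> N
\end{CD}
\]
both rows compose to the identity and the left square is a homotopy pushout.
Hence so is the right square, and $C\to N$ is $(q-1)$-connected. The space $A$
is finitely dominated, as it fibers over $P$ with a sphere as fiber. So is $C$,
as a homotopy pushout of finitely dominated spaces.

By Lemma \ref{desuspend}, the map
$c\colon N\fq\partial N\to f_!\xi\simeq N\fq C$ is induced by a map
$\phi\colon\partial N\to C$ over $N$. We now have a diagram \eqref{diagram}
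which satisfies (i) and (ii) and has collapse $c$. By Lemma \ref{recognition}
it is a Poincar\'e embedding.
\end{proof}

\section{Proof of Theorem \ref{B}}

We keep the assumption \eqref{standing}. Let $(A,C,a,\phi)$ be a Poincar\'e
embedding of $f$. Up to concordance, $A\to P$ and $C\to N$ are fibrations.
Deforming $a$ and $\phi$ through maps over $N$ does not change the concordance
class. Indeed, such deformations define an embedding whose complement is the
space of vertical paths in $C$, and evaluation at either end is a concordance.

\subsection*{The complement}
The section of $\partial N$, followed by $\phi$, makes $C$ retractive over $N$.
The fibers of $A\to P$ and of $C\to N$ are $(q-2)$-connected, and $q-2>p$. By
obstruction theory, $A\to P$ has a section, and any two lifts of $f$ to $C$ are
homotopic over $N$. After a concordance, the sections of $A$ and $C$ are
cofibrations. We can then deform $a$ so that it respects them, and it induces a
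map of retractive spaces
\begin{equation}\label{normal}
N\cup_PA\to C.
\end{equation}
Both sides are $2$-connected over $N$. For every local system on $N$, excision
gives $H_*(N,N\cup_PA)\cong H_*(P,A)\cong H_*(N,C)$. By Whitehead's theorem,
\eqref{normal} is an equivalence.

\subsection*{The collapse}
By Lemma \ref{recognition}, the collapse $c$ has degree one. Consider the
transformation of tame functors
\[
H^0(P,A;E)=[P\fq A,E]\to F(E),\qquad g\mapsto gc.
\]
If $E$ is a module, then $gc=\bar g(\eta c)$, so the transformation is
bijective by Lemma \ref{universal}. By Lemma \ref{tame} it is bijective for all
$E$. Thus $(P\fq A,c)$ corepresents $F$.

\subsection*{Conclusion}
Let $(A',C',a',\phi')$ be a second embedding, prepared in the same way, with
collapse $c'$. Since both collapses corepresent $F$, there is an equivalence
$P\fq A\simeq P\fq A'$ carrying $c$ to $c'$. By Lemma \ref{desuspend} for
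$(P,A)$, it is induced by a retractive map $g\colon A\to A'$. This has degree
$\pm1$ on the fibers, so it is an equivalence.

Using \eqref{normal}, we obtain from $g$ a retractive equivalence
$h\colon C\to C'$ with $ha\simeq a'g$ over $N$. As $g$ carries $c$ to $c'$, the
maps $h\phi$ and $\phi'$ induce the same map $N\fq\partial N\to N\fq C'$. They
are homotopic over $N$, by Lemma \ref{desuspend} for $(N,\partial N)$. We
therefore have concordances
\[
(A,C,a,\phi)\sim(A,C',ha,h\phi)\sim(A,C',a'g,\phi')\sim(A',C',a',\phi'),
\]
and Theorem \ref{B} follows.\qed

\begin{thebibliography}{99}

\bibitem{ABG} M.~Ando, A.~J. Blumberg and D.~Gepner,
\emph{Parametrized spectra, multiplicative Thom spectra and the twisted Umkehr
map}, Geom. Topol. \textbf{22} (2018), 3761--3825.

\bibitem{Browder} W.~Browder, \emph{Embedding smooth manifolds},
Proc. Internat. Congr. Math. (Moscow, 1966), Mir, 1968, 712--719.

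\bibitem{K-emb} J.~R. Klein, \emph{Poincar\'e duality embeddings and fiberwise
homotopy theory}, Topology \textbf{38} (1999), 597--620.

\bibitem{K-dual} J.~R. Klein, \emph{The dualizing spectrum of a topological
group}, Math. Ann. \textbf{319} (2001), 421--456.

\bibitem{K-comp} J.~R. Klein, \emph{Embedding, compression and fiberwise
homotopy theory}, Algebr. Geom. Topol. \textbf{2} (2002), 311--336.

\bibitem{K-dual2} J.~R. Klein, \emph{The dualizing spectrum II},
Algebr. Geom. Topol. \textbf{7} (2007), 109--133. Numbering refers to the 2006
preprint, arXiv:math/0610035.

\bibitem{K-rel} J.~R. Klein, \emph{A relative Euclidean thickening},
arXiv:2607.29631 (2026).

\bibitem{MS} J.~P. May and J.~Sigurdsson, \emph{Parametrized homotopy theory},
Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

\bibitem{Serre} J.-P. Serre, \emph{Cohomologie modulo $2$ des complexes
d'Eilenberg--MacLane}, Comment. Math. Helv. \textbf{27} (1953), 198--232.

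\bibitem{Spivak} M.~Spivak, \emph{Spaces satisfying Poincar\'e duality},
Topology \textbf{6} (1967), 77--101.

\bibitem{Wall} C.~T.~C. Wall, \emph{Poincar\'e complexes: I},
Ann. of Math. \textbf{86} (1967), 213--245.

\end{thebibliography}
\end{document}
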